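\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=2pt,topsep=3pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}

\title{A short construction of spread distributions on\\ subsquare-free Latin squares of high girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lesgourgues and Postle proved that, for all $g$ and $\gamma>0$ and all large $n$, there is an $n^{-1+\gamma}$-spread distribution on subsquare-free Latin squares of order $n$ and girth at least $g$. We give a short proof of this theorem and of a stronger form of the general theorem behind it. We build the absorber explicitly, randomise it with one application of the local lemma, and control its effect on the rest of the square by first-moment counts. Besides the local lemma and Chernoff's bound, we quote only the general nibble theorem that the original proof also quotes.
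\end{abstract}

\section{Introduction}

Let $K=K_{n,n,n}$ have vertex set $V=V_1\cup V_2\cup V_3$ (rows, columns, symbols). We identify graphs with their edge sets. A \emph{packing} is a set of edge-disjoint triangles, and a \emph{Latin square} of order $n$ is a packing covering all edges of $K$. A Latin square is \emph{subsquare-free} if none of its subsets decomposes a $K_{k,k,k}$ with $2\le k<n$. The \emph{girth} of a packing is the least $j\ge2$ such that some $j$ of its triangles span at most $j+2$ vertices. A random Latin square $L$ is \emph{$q$-spread} if $\PP(S\subseteq L)\le q^{|S|}$ for every packing $S$.

Hilton conjectured that subsquare-free Latin squares of all large orders exist, and Allsop and Wanless~\cite{AW} completed the proof. Kwan, Sah, Sawhney and Simkin~\cite{KSSS2} constructed Latin squares of arbitrarily high girth. Jain and Pham~\cite{JP} and Keevash~\cite{Ke} constructed $O(1/n)$-spread Latin squares, with no condition on girth or subsquares. Lesgourgues and Postle obtained high girth, no subsquares and nearly optimal spread simultaneously.

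\begin{theorem}[{\cite[Theorem 1.3]{LP}}]\label{thm:hilton}
For all $g\ge1$ and $\gamma>0$ and all large $n$, there is an $n^{-1+\gamma}$-spread distribution on subsquare-free Latin squares of order $n$ and girth at least $g$.
\end{theorem}

They deduce this from their main result \cite[Theorem 1.6]{LP}, which is the next theorem under the stronger hypothesis $\Delta(Y)\le n/\log^{C}n$ for a large constant $C$.

\begin{theorem}\label{thm:main}
For all $g\ge4$ and $\gamma,\eps\in(0,1)$ there is $c>0$ such that the following holds for large $n$. For every $Y\subseteq K$ with $\Delta(Y)\le cn$ there is an $n^{-1+\gamma}$-spread random Latin square $L$ of girth at least $g$, in which no triangle has more than one edge in $Y$, and such that
\[
\PP(S\subseteq L)\le\Big(\frac{1+\eps}{n}\Big)^{|S|}
\]
for every packing $S$ in which each triangle has an edge in $Y$.
\end{theorem}

\paragraph{What is new.} We give a short proof of both theorems. The proof in \cite{LP}, the only one we know of, has a pre-seeding stage and a completion stage, connected by a theory of regular and abundant ``treasuries''. It analyses ``quantum'' packings and boosters by many applications of the Kim--Vu inequality, some of them by reference to \cite{DP2}. It also quotes a regularity-boosting lemma and an announced partite absorber theorem of Delcourt and Postle. We use none of these. There are three simplifications.
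\begin{enumerate}
\item The partite absorber is built directly, by repeatedly halving a circulation (Section~\ref{sec:abs}). This proves the announced result quoted as \cite[Theorem 5.9]{LP}.
\item One application of the local lemma covers $Y$, gives the absorber high girth, and makes it spread. In \cite{DP2,LP} the local lemma was set aside because it did not seem to control the conflicts created for later triangles. We show that the product bound satisfied by the conditioned distribution is enough. All the necessary estimates come from one count, \eqref{eq:count} below.
\item Regularity boosting is done by an explicit formula (Lemma~\ref{lem:frac}).
\end{enumerate}

\paragraph{What is borrowed.} The overall plan is that of Delcourt and Postle~\cite{DP2}: reserve some edges, build an absorber for them, attach a private gadget to each triangle the absorber might use, and cover the rest by a nibble. The gadgets are the spheres of \cite{KSSS1}. The idea of exposing a sphere along its rim, and the deduction of Theorem~\ref{thm:hilton} from Theorem~\ref{thm:main}, are from \cite{LP}. The local lemma was used to obtain spread in \cite{JP,DKP}. Lemma~\ref{lem:moment} is the moment argument of \cite{JOR}. The absorber uses a form of the Bene\v s network~\cite{Be} and the transformers of \cite{BKLO}. A related absorber, in which the arcs of short directed cycles are replaced by trails, is used for edge-colouring in \cite{CFS}.

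\section{Tools}

We write ``whp'' for ``with probability $1-n^{-\omega(1)}$'', so polynomially many such events hold together whp. The following is the local lemma, in the form \cite[Theorems 1.1 and 2.1]{HSS} with $x(B)=2\PP(B)$.

\begin{lemma}\label{lem:lll}
Consider finitely many independent variables and bad events, each event determined by at most $g$ variables. Suppose that, for each variable, the probabilities of the bad events involving it sum to at most $\delta\le1/(4g)$. Then with positive probability no bad event occurs. Conditioning on this multiplies the probability of any event determined by $m$ variables by at most $(1-2\delta)^{-m}$.
\end{lemma}

Next is the nibble theorem ``with reserves'' of Delcourt and Postle~\cite{DP1}. We state the case of \cite[Theorem 2.10]{DP2} with $r=3$ and $\beta=1/4$ in which the hyperedges are edge sets of triangles; see also Joos, Mubayi and Smith~\cite{JMS}. It is an approximate result, since it leaves an uncontrolled part of $X$ uncovered.

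\begin{theorem}\label{thm:nibble}
For every $g\ge2$ there is $\alpha\in(0,1)$ such that the following holds for large $d$. Let $G$ and $X$ be edge-disjoint graphs. Let $\cK_1$ be a set of triangles of $G$, and $\cK_2$ a set of triangles with one edge in $G$ and two in $X$. Let some packings in $\cK=\cK_1\cup\cK_2$, of sizes between $2$ and $g$, be declared \emph{conflicts}. Call two triangles \emph{rivals} if they form a conflict of size $2$. Suppose that:
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item each edge of $G$ lies in between $d-d^{3/4}$ and $d$ triangles of $\cK_1$ and in at least $d^{1-\alpha}$ triangles of $\cK_2$, and each edge of $X$ lies in at most $d$ triangles of $\cK_2$;
\item for each $s$, each triangle lies in at most $\alpha d^{s-1}\log d$ conflicts of size $s$;
\item for $2\le t<s$, any $t$ triangles lie in at most $d^{s-t-1/4}$ conflicts of size $s$, and each triangle $T$ has at most $d^{3/4}$ rivals through any edge not in $T$;
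\item any two triangles have at most $d^{3/4}$ common rivals.
\end{enumerate}
Then some packing $M\subseteq\cK$ covers every edge of $G$ and includes no conflict.
\end{theorem}

Orient the edges of $K$ from $V_i$ to $V_{i+1}$, with indices modulo $3$. A function $f\colon K\to\mathbb R$ is \emph{balanced} if at each vertex its sum over incoming edges equals its sum over outgoing edges. A subgraph is balanced if its indicator function is. Triangles and $K$ itself are balanced.

\begin{lemma}\label{lem:frac}
Let $G\subseteq K$ be balanced. Let $\cT$ be a set of triangles of $G$ such that each edge of $G$ lies in at least $13n/14$ of them. Then there is $\omega\colon\cT\to[0,2/n]$ with $\sum_{T\ni e}\omega(T)=1$ for all $e\in G$.
\end{lemma}

\begin{proof}
For a function $\omega$ on triangles, let $\partial\omega(e)=\sum_{T\ni e}\omega(T)$. This is always balanced. Given a balanced $f$, let $\sigma(x)$ be its sum over the edges leaving $x$. Then $m=\sum_{x\in V_i}\sigma(x)$ does not depend on $i$. For each triangle $xyz$ of $K$ put
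\[
Rf(xyz)=\frac{f(xy)+f(yz)+f(zx)}{n}-\frac{\sigma(x)+\sigma(y)+\sigma(z)}{n^2}+\frac m{n^3}.
\]
Summing over the third vertex gives $\partial Rf=f$. Also $\|Rf\|_\infty\le7\|f\|_\infty/n$.

Let $f_0=1_G-\partial(1_{\cT}/n)$ and $f_{i+1}=f_i-\partial(1_{\cT}Rf_i)$. These functions are balanced and vanish outside $G$. Each edge of $G$ lies in at most $n/14$ triangles outside $\cT$, so $\|f_0\|_\infty\le1/14$ and $\|f_{i+1}\|_\infty\le\|f_i\|_\infty/2$. Hence $\sum_i\|Rf_i\|_\infty\le1/n$, and $\omega=1_{\cT}\,(1/n+\sum_iRf_i)$ works.
\end{proof}

\section{The absorber}\label{sec:abs}

This section is deterministic and ignores girth. Throughout it, $n$ is large and $Y\subseteq K$ has $\Delta(Y)\le n/50$.

\begin{proposition}\label{prop:abs}
Let $X\subseteq K\setminus Y$ have maximum degree at most $\Delta$, where $1\le\Delta\le n/\log^7n$. There are a graph $A\subseteq K\setminus(X\cup Y)$ with $\Delta(A)=O(\sqrt{n\Delta}\log^3n)=o(n)$ and a set $\cF$ of triangles of $A\cup X$, at most three through each edge, with the following property. For every balanced $X'\subseteq X$, the graph $A\cup X'$ has a decomposition into members of $\cF$.
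\end{proposition}

We shall add short cycles to $X'$ until its arcs cancel in opposite pairs (Lemma~\ref{lem:cycles}), pair off these arcs (Lemma~\ref{lem:match}), triangulate the resulting cycles, and embed everything in $K$ (Lemma~\ref{lem:embed}).

A \emph{circulation} is an integer function $f$ on ordered pairs of vertices with $f(u,v)=-f(v,u)$ and $\sum_vf(u,v)=0$ for all $u$. A multigraph \emph{carries} $f$ if each pair $uv$ has multiplicity at least $|f(u,v)|$. Write $[u,v]=-[v,u]$ for the unit flow along the arc from $u$ to $v$, with $[u,u]=0$. We regard a closed walk, or a balanced subgraph of $K$, as the sum of the unit flows along its arcs.

\begin{lemma}\label{lem:cycles}
For $X$ as in Proposition~\ref{prop:abs}, there is a list $\cC$ of directed $3$- and $4$-cycles on $V$, with $O(\sqrt{n\Delta}\log^2n)$ through each vertex, such that every circulation carried by $X$ is the sum of a sublist. (Cycles may be repeated in $\cC$, and their arcs need not be arcs of $K$.)
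\end{lemma}

\begin{proof}
Regard $V$ as a subset of $\{0,1\}^h$, where $2^h<2|V|$. We define loopless multigraphs $X=X_0,X_1,\dots,X_h$ on this cube. At step $i$, write $u^b$ for $u$ with its $i$th coordinate set to $b$. If exactly $m$ edges $uv$ of $X_{i-1}$ have $\{u^0,v^0\}=\{x,y\}$, where $x\ne y$, give $X_i$ exactly $\lceil m/2\rceil$ copies of each of $x^0y^0$ and $x^1y^1$.

Vertices adjacent in $X_i$ agree in their first $i$ coordinates. So $X_h$ is empty, and the rounding affects at most $2^{h-i}$ pairs at each vertex. The maximum degrees $\Delta_i=\Delta(X_i)$ therefore satisfy $\Delta_i\le\Delta_{i-1}+\min(\Delta_{i-1},2^{h-i})$. Each increment is at most $\min(2^i\Delta,2^{h-i})\le\sqrt{2^h\Delta}$, so $\Delta_i=O(\sqrt{n\Delta}\log n)$.

At step $i$ we list the closed walk $u,v,v^b,u^b,u$ and its reverse, for each edge $uv$ of $X_{i-1}$ with $b=0$, and for each edge $uv$ of $X_i$ with $b=1$. Over all steps, each vertex lies on $O(\sqrt{n\Delta}\log^2n)$ listed walks. Let $\pi_b$ be the linear map $[u,v]\mapsto[u^b,v^b]$. If a circulation is written as $f=\sum[u,v]$, then each vertex occurs equally often as a head and as a tail, so
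\begin{equation}\label{eq:prism}
f-\pi_bf=\sum\big([u,v]+[v,v^b]+[v^b,u^b]+[u^b,u]\big).
\end{equation}

Let $f$ be a circulation carried by $X_{i-1}$. The pairs on which $\pi_0f$ is odd form a graph with even degrees. An Eulerian orientation of this graph is a circulation $\theta$. Put $f_0=(\pi_0f+\theta)/2$ and $f_1=(\pi_0f-\theta)/2$. The circulations $f_1$ and $f'=f_0+\pi_1f_1$ are carried by $X_i$, and
\[
f-f'=(f-\pi_0f)+(f_1-\pi_1f_1).
\]
By \eqref{eq:prism}, this is the sum of a sublist of the walks of step $i$. Continuing with $f'$ until we reach the empty graph $X_h$, we express any circulation carried by $X$ as the sum of a sublist.

Finally, map the cube onto $V$ by a map that fixes $V$ and is at most two-to-one. As a circulation, each walk becomes a $3$-cycle, a $4$-cycle or zero. Discard the zeros.
\end{proof}

\begin{lemma}\label{lem:match}
For each $k\ge0$ there is a bipartite graph $\Gamma_k$ on $(4k+2)2^k$ vertices, with $2^k$ vertices on each side called \emph{terminals}, such that the following hold. Terminals have degree at most $2$ and other vertices have degree at most $3$. If $Z$ consists of equally many terminals from each side, then $Z$ and the non-terminals together induce a graph with a perfect matching.
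\end{lemma}

\begin{proof}
Let $\Gamma_0$ be an edge. To form $\Gamma_{k+1}$, take two copies of $\Gamma_k$. For each terminal, with copies $t$ and $t'$, add vertices $s,s'$ and edges $st,s't'$, and add two new terminals, each joined to both $s$ and $s'$. The old terminals cease to be terminals.

Suppose $Z$ has $m$ terminals on each side. Match each of them to a neighbour $s$ or $s'$, so that on each side exactly $\lceil m/2\rceil$ use an unprimed neighbour. Match each unused $s$ or $s'$ to its $t$ or $t'$. In each copy of $\Gamma_k$, equally many old terminals remain on the two sides, and induction applies.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $1\le d=o(n)$. Let $H$ be a graph on $V\sqcup N$ with a proper $3$-colouring in which $V_i$ has colour $i$. Suppose that $H[V]\subseteq K\setminus Y$, that $|N|\le dn$, and that degrees are at most $d$ on $V$ and at most $20$ on $N$. Then some colour-preserving map $V\sqcup N\to V$ fixing $V$ sends the edges of $H$ to distinct edges of $K\setminus Y$, which form a graph of maximum degree at most $61d$.
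\end{lemma}

\begin{proof}
Map the vertices $x\in N$ one at a time, avoiding
(i) vertices that are already the image of at least $2d$ vertices of $N$;
(ii) vertices joined, by a used edge or an edge of $Y$, to the image of a neighbour of $x$; and
(iii) images of vertices that have a common neighbour in $N$ with $x$.
Rule (i) keeps the degrees of the image at most $d+20\cdot3d$. So at most $n/2+20(61d+n/50)+400<n$ vertices are excluded. By (iii) the mapped neighbours of $x$ have distinct images, so the edges created are distinct. By (ii) they are unused and lie outside $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:abs}]
Form a multidigraph on $V$ from the arcs of $X$ and arc-disjoint copies of the cycles in $\cC$. For each pair $\{u,v\}$ joined by $m\ge1$ of these arcs, take a copy of $\Gamma_k$ with $m\le2^k<2m$. Let its two sides stand for the two directions between $u$ and $v$. Identify the $m$ arcs with distinct terminals on the appropriate sides, delete the other terminals, and add a new arc of the appropriate direction for each non-terminal. Each edge of this copy of $\Gamma_k$ is now a directed $2$-cycle. Call these $2$-cycles, and the cycles of $\cC$, \emph{cells}. Each arc lies in at most three cells, and each vertex meets $O(\sqrt{n\Delta}\log^3n)$ arcs.

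For balanced $X'\subseteq X$, the arcs of $X'$ together with all arcs outside $X$ can be partitioned into cells. Indeed, take a sublist $\cC'$ with sum $-X'$, and use the cells of $\cC\setminus\cC'$. Between any two vertices, $X'$ and $\cC'$ together have equally many arcs in each direction. So Lemma~\ref{lem:match} partitions the remaining arcs into $2$-cycles that are cells.

Subdivide each arc outside $X$ into a path of length $2$, $3$ or $4$, coloured so that the colour increases by $1$ modulo $3$ along every arc. We obtain a simple graph in which each cell is a cycle $x_1\dots x_{3m}$ with $m\le5$, where $x_i$ has colour $i$ modulo $3$. For each cell add private vertices $y_i$ of colour $i+2$, all distinct except that $y_3=y_6=\dots=y_{3m}$. Add the edges $x_iy_i$, $x_{i+1}y_i$ and $y_iy_{i+1}$, with indices modulo $3m$. Then:
\begin{itemize}
\item the triangles $x_{i+1}y_iy_{i+1}$ decompose the added edges;
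\item the triangles $x_ix_{i+1}y_i$ and $y_{3j}y_{3j+1}y_{3j+2}$ decompose the added edges together with the cell.
\end{itemize}
Let $H$ be the resulting simple graph. Each edge lies in at most three of the listed triangles. Given $X'$, use the second decomposition for the cells in the partition above and the first for all other cells. This decomposes $(H\setminus X)\cup X'$.

We have $H[V]=X$, and vertices outside $V$ have degree at most $20$. Apply Lemma~\ref{lem:embed} with $d=O(\sqrt{n\Delta}\log^3n)$. Let $A$ and $\cF$ be the images of $H\setminus X$ and of the listed triangles.
\end{proof}

\section{Gadgets and their weights}\label{sec:weights}

We begin the proof of Theorem~\ref{thm:main}. We may assume $\gamma\le1/g$. Take $\alpha$ from Theorem~\ref{thm:nibble} and put
\[
D=n^{\gamma/2},\qquad \ell=\lceil2/\gamma\rceil,\qquad p=D^{-\alpha/3}.
\]
Then $D^{2g}\le n$, $n^{1/\ell}\le D$ and $g\le2\ell-2$. Implicit constants depend only on $g$ and $\gamma$, and never on $c$. We take $c\le1/50$ small in terms of $g,\gamma,\eps$, and then $n$ large.

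Keep each edge of $K\setminus Y$ independently with probability $p$. By Chernoff's bound, some outcome has maximum degree at most $3pn$ and gives the two ends of every edge of $K$ at least $p^2n/2$ common neighbours. Extend each kept edge to a triangle using a private new vertex, and apply Lemma~\ref{lem:embed} with $d=6pn$. The image is a balanced graph $X\subseteq K\setminus Y$ with $\Delta(X)=O(pn)$. Writing $\cR_e$ for the set of triangles through $e$ whose other two edges lie in $X$, we have
\begin{equation}\label{eq:reserve}
|\cR_e|\ge p^2n/2\qquad\text{for all }e\in K.
\end{equation}
Fix $X$, take $A$ and $\cF$ from Proposition~\ref{prop:abs}, and put $W=X\cup A\cup Y$. Then $\Delta(W)\le2cn$.

\subsection{Gadgets}

The \emph{roots} are the edges of $Y$ and the triangles of $\cF$. We attach a small graph to each.
\begin{itemize}
\item The \emph{cap} on an edge $xy\in Y$ has one new vertex $u$, new edges $ux$ and $uy$, and one \emph{face} $uxy$.
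\item The \emph{sphere} on a triangle $vb_0b_1\in\cF$ has new vertices $u,b_2,\dots,b_{2\ell-1}$. It consists of the cycle $b_0b_1\dots b_{2\ell-1}$ with every $b_i$ joined to both $u$ and $v$. Its new edges are those outside the root. Its \emph{faces} are the triangles $ub_ib_{i+1}$ and $vb_ib_{i+1}$ other than the root, with indices modulo $2\ell$.
\end{itemize}
In a sphere, the faces $ub_ib_{i+1}$ with $i$ even and $vb_ib_{i+1}$ with $i$ odd decompose the new edges together with the root. The other faces decompose the new edges alone.

A \emph{placement} maps the new vertices into $V$, each into the part forced by a proper $3$-colouring. A \emph{gadget} is a root together with a placement in which all vertices are distinct and no new edge lies in $W$. Every new edge has a new vertex, so a uniformly random placement is a gadget with probability $1-O(c)$. Give a gadget $z$ with $t$ new vertices the \emph{weight}
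\[
w(z)=(1+\eps/2)\,n^{-t}.
\]
The total weight of the gadgets with any given property is thus at most twice the expected number of roots whose uniformly random placement has that property.

\begin{lemma}\label{lem:one}
Let $U$ be a set of one or two vertices, or the vertex set of a triangle. The expected number of roots whose random placement contains $U$ (as a face, if $|U|=3$) is $O(n^{2-|U|})$. It is $O(cn^{2-|U|})$ if $U$ spans no edge of $W$.
\end{lemma}

\begin{proof}
Specify the $r$ vertices of $U$ that lie in the root. Every face has a new vertex, so $r\le2$. The number of suitable roots is $O(cn^{2-r})$ if $r\le1$. If $r=2$ it is at most $3$, and is $0$ unless the two vertices form an edge of $W$. The other vertices of $U$ are all hit with probability $O(n^{r-|U|})$.
\end{proof}

\begin{lemma}\label{lem:order}
Any set of edge-disjoint faces of a cap or sphere has at most $2\ell$ members. It can be ordered so that each of its first $2\ell-2$ members has a new vertex lying in no earlier member.
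\end{lemma}

\begin{proof}
This is trivial for caps. In a sphere, the set has at most one face on each edge $b_ib_{i+1}$; call $i$ the position of that face. It suffices to order a set of at most $2\ell-2$ faces. Such a set misses some position $m\ne0$. Order it by position as
\[
0,1,\dots,m-1,\ 2\ell-1,2\ell-2,\dots,m+1.
\]
The required vertex is $u$ at position $0$, is $b_{i+1}$ at position $0<i<m$, and is $b_i$ at position $i>m$.
\end{proof}

Later we shall also sample single triangles for the nibble. To count these along with the gadgets, introduce for each triangle $T$ of $K$ a formal object, its \emph{sample}, with the vertices of $T$, the single face $T$, and weight $2D/n$. A \emph{piece} is a gadget or a sample. For a set $J$ of pieces put $w(J)=\prod_{z\in J}w(z)$.

A \emph{cover} of a packing $S$ assigns to each $T\in S$ a piece having $T$ as a face. Its \emph{support} is the set $J$ of pieces used, and its weight is $w(J)$.

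\begin{lemma}\label{lem:cover}
Let $S$ be a nonempty packing.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The covers of $S$ have total weight $(O(D/n))^{|S|}$.
\item If $|S|\le g$, the covers using at most $s$ samples have total weight $O(D^sn^{-|S|})$. For $s=0$ this improves to $O(cn^{-|S|})$ if $S$ uses no edge of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the orderings of Lemma~\ref{lem:order}. A \emph{block} is a pair $(z,B)$, where $z$ is a gadget and $B\subseteq S$ is a nonempty set of its faces. We claim that for $T\in S$, the sum of $w(z)$ over blocks with $|B|=k$ and first face $T$ is
\begin{equation}\label{eq:block}
O\big(n^{-\min(k,\,2\ell-2)}\big),
\end{equation}
with an extra factor $c$ if $T$ has no edge in $W$. Choose which faces of the cap or sphere form $B$, in $O(1)$ ways, and expose a random placement face by face. By Lemma~\ref{lem:one}, the probability that the first face is $T$, summed over all roots, is $O(1/n)$ or $O(c/n)$ respectively. Each later face among the first $2\ell-2$ has an unexposed vertex. Given its other two vertices, at most one image of that vertex puts the face in the packing $S$. So each such face contributes a factor $1/n$, proving the claim.

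A cover splits $S$ into samples and blocks. There are at most $8^{|S|}$ ways to choose the triangles assigned to samples, the first faces of the blocks, and the block sizes. For each choice, multiply the bounds \eqref{eq:block} and a factor $2D/n$ per sample. This gives (b), as $g\le2\ell-2$. It gives (a), as $\min(k,2\ell-2)\ge k(1-1/\ell)$ for $k\le2\ell$, and $n^{1/\ell}\le D$.
\end{proof}

\subsection{Counting configurations}

Let $\cJ$ be a family, with repetitions allowed, of sets of at most $2g$ pieces. Its weight is $\sum_{J\in\cJ}w(J)$. Call $\cJ$ \emph{diffuse} if
\[
\sum_{J\in\cJ:\ J\supseteq Q}w(J\setminus Q)=O(1)\qquad\text{for every nonempty set $Q$ of pieces.}
\]
Subfamilies of diffuse families are diffuse. Put $\Lambda=\log^{5g}n$.

\begin{lemma}\label{lem:moment}
Let $\cZ$ be a random set of pieces such that
\begin{equation}\label{eq:dom}
\PP(J\subseteq\cZ)\le w(J)\qquad\text{for every set $J$ of pieces.}
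\end{equation}
If $\cJ$ is diffuse and has weight $a$, then whp at most $2a+\Lambda$ of its members are subsets of $\cZ$.
\end{lemma}

\begin{proof}
Let $\xi$ count these members and let $m=\lceil\log^2n\rceil$. By \eqref{eq:dom}, $\mathbb E\xi^m\le\sum w(J_1\cup\dots\cup J_m)$, summed over $\cJ^m$. Given $J_1,\dots,J_{i-1}$, the set $J_i$ contributes the factor $w(J_i\setminus Q)$, where $Q=J_i\cap(J_1\cup\dots\cup J_{i-1})$. There are at most $(2gm)^{2g}$ possible nonempty sets $Q$. So these factors sum to at most $a+O(m^{2g})\le a+\Lambda/2$. Hence $\mathbb E\xi^m\le(a+\Lambda/2)^m$, and Markov's inequality gives $\PP(\xi>2a+\Lambda)\le2^{-m}$.
\end{proof}

A \emph{configuration} is an inclusion-minimal packing $E$ in $K$ with $2\le|E|\le g$ and $|V(E)|\le|E|+2$. A packing that includes no configuration has girth greater than $g$. Two edge-disjoint triangles span at least five vertices and three span at least six, so $|E|\ge4$. By minimality,
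\begin{equation}\label{eq:min}
|V(B)|\ge|B|+3\qquad\text{whenever }B\subsetneq E\text{ and }|B|\ge2.
\end{equation}
Taking $|B|=|E|-1$ shows that each vertex of $E$ lies in at least two of its triangles. In particular, by Lemma~\ref{lem:order}, no configuration consists of faces of a single gadget.

A \emph{link at} a triangle $T$ is a configuration $E\ni T$ together with a cover of $E\setminus\{T\}$. Its support $J$ and weight are those of the cover. We regard a family of links as the family of their supports. A link is \emph{pure} if it uses no samples.

\begin{lemma}\label{lem:links}
Let $T$ be a triangle and $e$ an edge of $K$.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item The links at $T$ with $s$ samples have weight $O(D^s)$. The pure links at $T$ have weight $O(c)$.
\item For nonempty $Q$, the sum of $w(J\setminus Q)$ over the links at $T$ with $J\supsetneq Q$ is $O(D^g/n)$. The links at $T$ form a diffuse family.
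\item The pure links at all the triangles through $e$ together form a diffuse family.
\item For a vertex $x\notin T$, the links at $T$ that use a piece containing $x$ have weight $O(1)$.
\item Let $T'\ne T$. Consider all pairs of a link at $T$ and a link at $T'$ whose supports $J,J'$ intersect. The sets $J\cup J'$ form a diffuse family of weight $O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a set $Q$ of at most $g$ pieces. For a link with $J\supseteq Q$, let $B$ be the set of triangles assigned to pieces of $Q$. There are $O(1)$ possibilities for $B$ and its assignment. Fix $B$ and a set $U$ of vertices. Over the links (at any triangle) with this $B$, with $U\subseteq V(E)$, and with at most $s$ samples, we have
\begin{equation}\label{eq:count}
\sum w(J\setminus Q)=O\big(D^sn^{|B|+3-|U|}\big).
\end{equation}
Indeed, there are $O(n^{j+2-|U|})$ configurations of size $j$ whose vertex set includes $U$. For each, the covers of the remaining $j-1-|B|$ triangles have weight $O(D^sn^{-(j-1-|B|)})$ by Lemma~\ref{lem:cover}(b).

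(L1) Use \eqref{eq:count} with $Q=B=\emptyset$ and $U=V(T)$. For pure links, note that an edge used by $E\setminus\{T\}$ has at most one end in $T$. So among the $O(n^{j-1})$ configurations $E\ni T$ of size $j$, only $O(cn^{j-1})$ have an edge of $W$ used by $E\setminus\{T\}$. For the others, Lemma~\ref{lem:cover}(b) supplies the factor $c$.

(L2) If $J\supsetneq Q\ne\emptyset$, then \eqref{eq:min} applies to $B\cup\{T\}$. Use \eqref{eq:count} with $U=V(B\cup\{T\})$, so that $|U|\ge|B|+4$. Diffuseness follows because only $O(1)$ links at $T$ have support exactly $Q$.

(L3) Use \eqref{eq:count} with $s=0$ and $U=V(B)\cup e$. We have $|U|\ge|B|+3$. For $|B|\ge2$ this is \eqref{eq:min}. For $|B|=1$ it holds because $E$ is a packing, so the triangle in $B$ does not contain $e$.

(L4) Sum over the pieces $z$ containing $x$, taking $Q=\{z\}$. By Lemma~\ref{lem:one} and the definition of samples, these pieces have total weight $O(Dn)$, and those that also meet $T$ have total weight $O(D)$. If $z$ does not meet $T$, then $U=V(B\cup\{T\})$ has at least $|B|+5$ vertices, and \eqref{eq:count} gives a contribution $O(Dn\cdot D^g/n^2)=O(1)$. If $z$ meets $T$ and $J\ne\{z\}$, then (L2) gives $O(D\cdot D^g/n)=O(1)$. If $z$ meets $T$ and $J=\{z\}$, then $z$ has at least three faces and so is a gadget, and Lemma~\ref{lem:one} gives $O(1)$.

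(L5) The pairs with $J'\not\subseteq J$ have weight $O(D^g\cdot D^g/n)=O(1)$, by (L1) for the first link and (L2) with $Q=J\cap J'$ for the second. Now suppose $J'\subseteq J$, and fix a vertex $x$ of $T'$ outside $T$. It lies in another triangle of the second configuration, hence in a piece of $J$. The first link leaves $O(1)$ choices for the second, so these pairs have weight $O(1)$ by (L4).

For diffuseness, let $\emptyset\ne Q\subseteq J\cup J'$. By symmetry assume that $Q_1=Q\cap J$ is nonempty. The set $Q_2=J'\cap(Q\cup J)$ is also nonempty, and
\[
w\big((J\cup J')\setminus Q\big)=w(J\setminus Q_1)\,w(J'\setminus Q_2).
\]
Sum over the second link and then over the first. Each time there are $O(1)$ choices of $Q_i$, and (L2) gives $O(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\paragraph{Step 1: choose the gadgets.} For each root independently, choose a uniformly random gadget. A gadget $z$ with $t$ new vertices is chosen with probability $(1+O(c))n^{-t}\le w(z)$. Call a set $J$ of gadgets with distinct roots \emph{bad} if it consists of two gadgets sharing a new edge, or if it is the support of a cover of a configuration. We claim that for every gadget $z$,
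\[
\sum_{\text{bad }J\ni z}w(J\setminus\{z\})=O(c).
\]
For the first kind of bad set this follows from Lemma~\ref{lem:one}, as new edges avoid $W$. For the second kind, pick a triangle $T$ assigned to $z$, in $O(1)$ ways. The rest of the cover gives a pure link at $T$ with support $J\setminus\{z\}$ or $J$. The former case contributes $O(c)$ by (L1). The latter contributes $O(D^g/n)=o(1)$ by (L2), since no configuration lies within one gadget and so $J\ne\{z\}$.

Hence Lemma~\ref{lem:lll} applies with $\delta=O(c)$. Condition on no bad set being chosen, and let $\cZ$ be the set of chosen gadgets. For small $c$ we have $(1+O(c))(1-2\delta)^{-1}\le1+\eps/2$, so $\cZ$ satisfies \eqref{eq:dom}. Let $\cP$ be the set of all faces of chosen gadgets. It includes no configuration.

Let $G$ be obtained from $K\setminus W$ by deleting the new edges of the chosen gadgets. Then $K\setminus G$ is the edge-disjoint union of $X$, of $A$, of the faces of the caps, and of the new edges of the spheres. Each of these has a triangle decomposition (for $A$, take $X'=\emptyset$ in Proposition~\ref{prop:abs}). So $G$ is balanced.

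\paragraph{Step 2: discard blocked triangles.} Call a triangle $T$ \emph{blocked} if some configuration $E\ni T$ has $E\setminus\{T\}\subseteq\cP$. In that case some pure link at $T$ has its support in $\cZ$. By (L1), (L3) and Lemma~\ref{lem:moment}, whp for every edge $e$ only $O(cn)$ triangles through $e$ are blocked, and at most $O(c)|\cR_e|+\Lambda\le|\cR_e|/2$ triangles of $\cR_e$ are blocked. By Lemma~\ref{lem:one}, and Lemma~\ref{lem:moment} applied to singletons, whp each vertex lies in $O(cn)$ chosen gadgets. Then $\Delta(K\setminus G)=O(cn)$.

Suppose these events hold; otherwise we sample nothing in the next step. Let $\cT$ be the set of unblocked triangles of $G$, and $\cR$ the set of unblocked triangles in $\bigcup_{e\in G}\cR_e$. Each edge of $G$ lies in $(1-O(c))n$ triangles of $\cT$, so Lemma~\ref{lem:frac} gives a function $\omega$ on $\cT$. By \eqref{eq:reserve}, each edge of $G$ lies in at least $p^2n/4$ triangles of $\cR$. Each edge of $X$ lies in at most $2\Delta(X)=o(n)$ of them.

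\paragraph{Step 3: sample and nibble.} Independently, put each $T\in\cT$ into $\cK_1$ with probability $D\omega(T)$, and each $T\in\cR$ into $\cK_2$ with probability $D/n$. Add the samples of the triangles in $\cK=\cK_1\cup\cK_2$ to $\cZ$. All these probabilities are at most $2D/n$, whichever gadgets were chosen, so \eqref{eq:dom} still holds.

Let the conflicts be the sets $E\cap\cK$, for configurations $E\subseteq\cK\cup\cP$. They have size at least $2$, because $\cP$ includes no configuration and no triangle of $\cK$ is blocked. A conflict of size $s$ containing $T$ gives a link at $T$ with support in $\cZ$, whose samples are those of the other $s-1$ triangles of the conflict. We check that whp Theorem~\ref{thm:nibble} applies with $d=D+D^{2/3}$.
\begin{enumerate}[label=(N\arabic*)]
\item By Chernoff's bound, each edge of $G$ lies in $D\pm D^{2/3}$ triangles of $\cK_1$ and in at least $p^2D/8\ge d^{1-\alpha}$ triangles of $\cK_2$, and each edge of $X$ lies in at most $D$ triangles of $\cK_2$.
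\item By (L1), (L2) and Lemma~\ref{lem:moment}, each triangle lies in $O(D^{s-1})$ conflicts of size $s$.
\item By (L4), (L2) and Lemma~\ref{lem:moment}, for each $T$ and each vertex $x\notin T$, only $O(\Lambda)$ conflicts contain both $T$ and a triangle through $x$. This gives both parts of (N3), since another triangle, or an edge not in $T$, has a vertex outside $T$.
\item A common rival of $T$ and $T'$ gives links at $T$ and at $T'$ whose supports share its sample. By (L5) and Lemma~\ref{lem:moment}, there are $O(\Lambda)$ common rivals.
\end{enumerate}
Let $\mathcal G$ be the event that all the statements in Steps 2 and 3 hold, so $\PP(\mathcal G)=1-o(1)$. On $\mathcal G$ we obtain a packing $M\subseteq\cK$ that covers $G$ and includes no conflict. Hence $M\cup\cP$ includes no configuration.

\paragraph{Step 4: absorb.} The edges of $X$ not covered by $M$ form a balanced graph $X'$, because $G\cup X$ is balanced. Take a decomposition $\cF'\subseteq\cF$ of $A\cup X'$. For each root in $\cF'$, use the faces of its sphere that decompose the new edges together with the root. For each root in $\cF\setminus\cF'$, use the faces that decompose the new edges alone. Together with $M$ and the faces of the caps, these form a Latin square $L\subseteq M\cup\cP$. It has girth greater than $g$. Its triangles with an edge in $Y$ are exactly the faces of the chosen caps, and each has just one such edge.

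We take the distribution of $L$ conditioned on $\mathcal G$. Let $S$ be a nonempty packing. If $S\subseteq L$, then some cover of $S$ has its support in $\cZ$. By \eqref{eq:dom} and Lemma~\ref{lem:cover}(a),
\[
\PP(S\subseteq L\mid\mathcal G)\le(1+o(1))\,\big(O(D/n)\big)^{|S|}\le n^{(-1+\gamma)|S|}.
\]
If every triangle of $S$ has an edge in $Y$, then $S\subseteq L$ requires $|S|$ specified caps to be chosen. By \eqref{eq:dom},
\[
\PP(S\subseteq L\mid\mathcal G)\le(1+o(1))\Big(\frac{1+\eps/2}{n}\Big)^{|S|}\le\Big(\frac{1+\eps}{n}\Big)^{|S|}.
\]
This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:hilton}}

We follow \cite{LP}. We may assume $g\ge8$ and $\gamma\le1/10$. Take $c$ from Theorem~\ref{thm:main} with parameters $g$, $\gamma/2$ and $\eps=1/2$. Put each edge between $V_1$ and $V_2$ into $Y$ independently with probability $c/2$. By Chernoff's bound, $k$ given rows and $k$ given columns span fewer than $ck^2/4$ edges of $Y$ with probability at most $e^{-ck^2/16}$. There are at most $n^{2k}$ such choices. So we can fix $Y$ with $\Delta(Y)\le cn$ such that, for all $k\ge n^{1/10}$, any $k$ rows and $k$ columns span at least $ck^2/4$ edges of $Y$. Let $L$ be given by Theorem~\ref{thm:main}.

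Consider a subsquare of $L$ of order $k$, where $2\le k<n$. In a column outside it, its $k$ rows contain $k$ symbols outside it, so $k\le n/2$. Latin squares of order $2$ or $3$ have girth at most $7$, so $k\ge4$. There are at most $n^{3k}$ choices for the rows, columns and symbols of the subsquare.

For $4\le k\le n^{1/10}$, the $n^{-1+\gamma/2}$-spreadness bounds the probability of a subsquare of order $k$ by
\[
n^{3k}\,k^{k^2}\,n^{-0.95k^2}\le n^{(0.75+0.1-0.95)k^2}=n^{-k^2/10}.
\]
For $n^{1/10}<k\le n/2$, the chosen rows and columns span $y\ge ck^2/4$ edges of $Y$. These can be given symbols from the chosen set in at most $k^y$ ways, and each way occurs in $L$ with probability at most $(3/(2n))^y$. So the probability of a subsquare of order $k$ is at most $n^{3k}(3/4)^{ck^2/4}$.

These bounds sum to $o(1)$. Conditioning on $L$ being subsquare-free therefore at most doubles every probability. Since $2n^{(-1+\gamma/2)|S|}\le n^{(-1+\gamma)|S|}$ for nonempty $S$, the conditioned distribution is $n^{-1+\gamma}$-spread.\qed

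\end{document}
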